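\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lc}{\operatorname{Lc}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[Real rank zero and Condition (K)]{Real rank zero for partial crossed products by free groups and $C^*$-algebras of generalized Boolean dynamical systems}
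\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $C^*$-algebra of a generalized Boolean dynamical system has real rank zero if and only if the system satisfies Condition (K). We deduce this from a theorem on semi-saturated partial actions of free groups on totally disconnected spaces: a nuclear partial crossed product of this kind has real rank zero exactly when no point with non-trivial isotropy is isolated in its orbit. As applications, we characterize real rank zero for $C^*$-algebras of local homeomorphisms of totally disconnected spaces and for crossed products by amenable Cantor actions of free groups.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic facts about graph $C^*$-algebras is that real rank zero is equivalent to Condition (K) on the graph \cite{JP,HS}. The same holds for ultragraph and Exel--Laca algebras \cite{KMST}, and Lolk proved an analogue for the tame $C^*$-algebras of finitely separated graphs \cite{Lolk}. A much larger class is formed by the $C^*$-algebras of Boolean dynamical systems of Carlsen, Ortega and Pardo \cite{COP} and their generalization by Carlsen and Kang \cite{CaK2}, which also contains the labeled graph algebras of \cite{BP1}. In \cite{CaK1}, Carlsen and Kang defined Condition (K) for Boolean dynamical systems. For countable locally finite systems, they proved that it is equivalent to the ideal property, and hence that it follows from real rank zero. To our knowledge, the converse has remained open.

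The proofs for graphs reduce the problem to AF algebras and purely infinite algebras. This cannot work for Boolean dynamical systems, whose $C^*$-algebras include $C(X)\rtimes\Z$ for every homeomorphism of the Cantor set $X$. For such crossed products, real rank zero was obtained in the minimal case from the work of Putnam \cite{Put}, and in the aperiodic case with finitely many minimal sets by Bezuglyi, Niu and Sun \cite{BNS}. The closest result to ours is due to An and Liu \cite{AL}. They proved that unital $C^*$-algebras of complexity rank at most one have real rank zero, and applied this to the uniform Roe algebras of $\Z$ and of other free groups. In dynamics, the decompositions that this requires are usually supplied by dynamic asymptotic dimension one \cite{GWY}, which a single periodic point rules out. Condition (K), however, allows periodic points.

Our starting point is the theorem of de Castro and Kang \cite{CasK2} that the $C^*$-algebra of a generalized Boolean dynamical system is the crossed product by a semi-saturated partial action of a free group on a totally disconnected space. In this model each orbit is covered by a subtree of the Cayley tree, and we work on these trees.

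The first goal of this paper is to decide when a nuclear crossed product by such a partial action has real rank zero. We show that this happens if and only if no point with non-trivial isotropy is isolated in its orbit. In other words, the only obstruction is a corner of a quotient that is isomorphic to $C(\T)$. We make no assumption of minimality, pure infiniteness or separability. The partial action need not be orthogonal, so the result also covers all amenable actions of free groups on the Cantor set. The second goal is to translate this criterion back to generalized Boolean dynamical systems, where it becomes Condition (K).

The proof has three steps. We first use amenability to cut the trees into bounded pieces away from the short periodic orbits. Treating these orbits separately is an idea that we take from Hirshberg and Wu \cite{HW}. The partial orientation of the trees is in the spirit of Naryshkin and Vaccaro \cite{NV}, and the marker and union arguments are adapted from \cite{CJMST}. Next, we use Lin's theorem on almost commuting matrices \cite{Lin} to cut a self-adjoint element along these pieces. This step plays the role of the theorem of \cite{AL}; we prove it directly because one of our pieces is unbounded. The last step deals with the periodic orbits. Near each of them, either the element is bounded below, or its approximate kernel is repeated infinitely often along the orbit. In the second case the repetitions absorb a whole neighborhood of the periodic orbit, by the $2\times2$ matrix argument familiar from purely infinite simple algebras \cite{Zhang,BP}.

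The sections are arranged as follows. Section \ref{sec:prelim} fixes notation and collects the results that we quote. In Section \ref{sec:cycles}, we describe the orbits with non-trivial isotropy and identify the obstruction to real rank zero (Proposition \ref{prop:obstruction}). In Section \ref{sec:decomposition}, we decompose the space (Proposition \ref{prop:decomposition}). Section \ref{sec:rr0} contains the main result on partial crossed products (Theorem \ref{thm:main}) and its first consequences (Corollaries \ref{cor:actions} and \ref{cor:simple}). In Section \ref{sec:K}, we apply it to generalized Boolean dynamical systems (Theorem \ref{thm:K}) and to local homeomorphisms (Corollary \ref{cor:DR}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial actions of free groups}

Throughout, $X$ is a totally disconnected locally compact Hausdorff space and $\F$ is the free group on a set $\CL$. A \emph{letter} is an element of $\CL\cup\CL^{-1}$. We regard $\F$ as the vertex set of its Cayley tree, with edges $\{t,ta\}$ for letters $a$ and with distance $|s^{-1}t|$ between $s$ and $t$.

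Let $\Phi=(\{U_t\}_{t\in\F},\{\varphi_t\}_{t\in\F})$ be a partial action on $X$, with homeomorphisms $\varphi_t:U_{t^{-1}}\to U_t$; see \cite{ExelBook}. We write
\[
x\cdot t:=\varphi_{t^{-1}}(x)\qquad\text{for }x\in U_t,
\]
so that $(x\cdot s)\cdot t=x\cdot st$ whenever the left side is defined. We always assume that $\Phi$ is \emph{semi-saturated}, that is, $\varphi_{st}=\varphi_s\circ\varphi_t$ as partial maps whenever $|st|=|s|+|t|$. Then
\[
T^\Phi_x:=\{t\in\F:x\in U_t\}
\]
is a subtree containing $1$, and $T^\Phi_{x\cdot s}=s^{-1}T^\Phi_x$. The orbit of $x$ is $[x]=\{x\cdot t:t\in T^\Phi_x\}$, and its isotropy group is $\Stab(x)=\{t\in T^\Phi_x:x\cdot t=x\}$. We call $\Phi$ \emph{orthogonal} if the sets $U_a$, $a\in\CL$, are pairwise disjoint. We call it \emph{residually topologically free} if, for every closed invariant set $Z$ and every $t\ne1$, the fixed points of $t$ in $Z$ form a set with empty interior in $Z$.

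The groupoid of $\Phi$ is $G=\{(x,t):x\in U_t\}$. The arrow $(x,t)$ has range $x$, source $x\cdot t$ and length $|t|$, and $(x,s)(x\cdot s,t)=(x,st)$.

\begin{dfn}
Let $Y\subseteq X$ be compact and open. Restrict finitely many of the maps $\varphi_a$, $a\in\CL$, to homeomorphisms between compact open subsets of $Y$, and replace the others by the empty map. These maps generate a semi-saturated partial action on $Y$. Its groupoid $H$, an open subgroupoid of $G$, is called a \emph{compact piece} of $\Phi$. We denote the trees of this partial action by $T_x\subseteq T_x^\Phi$, for $x\in Y$.
\end{dfn}

For each $k$, the set $\{t\in T_x:|t|\le k\}$ is finite and depends locally constantly on $x\in Y$. Every compact subset of $G$ lies in a compact piece. Indeed, it is covered by finitely many sets $V\times\{a_1\cdots a_n\}$, with $V$ compact open and $a_1\cdots a_n$ reduced, and it suffices to keep the letter $a_i$ on the set $V\cdot a_1\cdots a_{i-1}$ for each $i$.

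\subsection{The partial crossed product and amenability}

We put $\CA:=C_0(X)\rtimes\F$ and identify it with $C^*(G)$ by \cite{A}. For an open subgroupoid $H\subseteq G$, let $\Lc(H)\subseteq\CA$ be the $*$-algebra of locally constant, compactly supported functions on $H$. Then $\Lc(G)$ is dense in $\CA$. The regular representation at $x\in X$ acts on $\ell^2(T_x^\Phi)$ by
\[
(\pi_x(b)\xi)(s)=\sum_{t}b(x\cdot s,s^{-1}t)\xi(t),\qquad b\in\Lc(G).
\]

\begin{dfn}\label{dfn:amenable}
We say that $\Phi$ is \emph{amenable} if the following holds for every compact piece $H$ with unit space $Y$, every $M\ge1$ and every $\ep>0$. There is a locally constant map $x\mapsto m_x$ on $Y$, where $m_x$ is a finitely supported probability measure on $T_x^\Phi$, such that
\[
\|m_x-t\,m_{x\cdot t}\|_1<\ep\qquad\text{for all }(x,t)\in H\text{ with }|t|\le M.
\]
\end{dfn}

This is the usual amenability of $G$, since the functions in its definition can be taken locally constant and normalized on $Y$. It holds if and only if $\CA$ is nuclear, and it implies that $\CA=C^*_r(G)$ \cite[Section 5.6]{BO}. It passes to the restriction of $\Phi$ to a closed invariant set.

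\begin{lem}\label{lem:amenable}
\begin{enumerate}
\item[(i)] If $\Phi$ is orthogonal, then it is amenable.
\item[(ii)] If $\Phi$ is amenable, then each $\Stab(x)$ is trivial or infinite cyclic.
\item[(iii)] If $\Phi$ is amenable, then $\ker\pi_x=C_0(X\setminus\overline{[x]})\rtimes\F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is well known. Given a compact piece, let $\gm_j(x)$ be the longest positive word in $T_x$ of length at most $j$, which is unique by orthogonality. Put $m_x=\frac1n\sum_{j<n}\delta_{\gm_j(x)}$. If $a\in\CL\cap T_x$, then $\gm_{j+1}(x)=a\gm_j(x\cdot a)$. Hence $\|m_x-t\,m_{x\cdot t}\|_1\le2|t|/n$ for all $(x,t)\in H$.

(ii) The group $\Stab(x)$ acts freely on $\F$ and has almost invariant probability measures there. So it is an amenable subgroup of a free group.

(iii) Let $Z=\overline{[x]}$. The quotient of $\CA$ by $C_0(X\setminus Z)\rtimes\F$ is $C_0(Z)\rtimes\F$ \cite[Proposition 3.1]{ELQ}. By amenability, the norm of this quotient is $\sup_{y\in Z}\|\pi_y(\cdot)\|$. The supremum is attained at $x$, because $y\mapsto\|\pi_y(b)\|$ is lower semicontinuous and constant on orbits.
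\end{proof}

\subsection{Generalized Boolean dynamical systems}\label{sub:GBDS}

A \emph{generalized Boolean dynamical system} $(\CB,\CL,\theta,\CI_\af)$ consists of a Boolean algebra $\CB$, not necessarily unital, a set $\CL$, and for each $a\in\CL$ a Boolean homomorphism $\theta_a:\CB\to\CB$ and an ideal $\CI_a\supseteq\theta_a(\CB)$. Let $\CL^{\ge1}$ be the set of non-empty positive words. For $\af=a_1\cdots a_n\in\CL^{\ge1}$, put $\theta_\af=\theta_{a_n}\circ\cdots\circ\theta_{a_1}$, and let $\CI_\af$ be the ideal generated by $\theta_{a_2\cdots a_n}(\CI_{a_1})$. The algebra $C^*(\CB,\CL,\theta,\CI_\af)$ is defined by generators and relations in \cite{CaK2}. We use it only through the following model.

\begin{thm}[{\cite[Proposition 3.16, Theorem 4.4, Corollary 4.5]{CasK2}}]\label{thm:model}
There is a semi-saturated orthogonal partial action of $\F$ on the boundary path space $\partial E$ of the system such that
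\[
C^*(\CB,\CL,\theta,\CI_\af)\cong C_0(\partial E)\rtimes\F .
\]
Its groupoid is the Renault--Deaconu groupoid of the shift $\sigma_E$ on $\partial E$.
\end{thm}

The space $\partial E$ is totally disconnected, locally compact and Hausdorff. We need the following facts about it from \cite[Section 3]{CasK2}. Each $\mu\in\partial E$ has a finite or infinite label word over $\CL$ and a range $r(\mu)$, which is either an ultrafilter of $\CB$ or empty.
\begin{enumerate}
\item[(P1)] The infinite paths $\mu$ correspond to the pairs formed by an infinite word $a_1a_2\cdots$ and a sequence $\eta_n=r(\sigma_E^n\mu)$, $n\ge0$, where for each $n\ge1$ the set $\eta_n$ is an ultrafilter meeting $\CI_{a_n}$ and $\eta_{n-1}=\{A:\theta_{a_n}(A)\in\eta_n\}$.
\item[(P2)] For $\af\in\CL^{\ge1}$, the path $\varphi_\af(\mu)$ is defined if and only if $r(\mu)$ meets $\CI_\af$. Its word is $\af$ followed by the word of $\mu$, its range is $\{A:\theta_\af(A)\in r(\mu)\}$, and $\sigma_E^{|\af|}\varphi_\af(\mu)=\mu$. The set $U_t$ is empty unless $t=\af\bt^{-1}$ with $\af,\bt$ positive or empty.
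\item[(P3)] The sets $\CN(\emptyset,A)=\{\mu:A\in r(\mu)\}$, for $A\in\CB$, and $\CN(\af,A)=\varphi_\af(\CN(\emptyset,A))$, for $A\in\CI_\af$, are compact and open. A non-empty intersection of two of these sets is again one of them, with the longer of the two words.
\end{enumerate}

\begin{dfn}[\cite{CaK1}]\label{dfn:K}
An \emph{ultrafilter cycle} is a pair $(\af,\eta)$, with $\af\in\CL^{\ge1}$ and $\eta$ an ultrafilter of $\CB$, such that $\theta_\af(A)\in\eta$ for all $A\in\eta$. The system satisfies \emph{Condition (K)} if there is no ultrafilter cycle $(\af,\eta)$ with a set $A\in\eta$ such that
\begin{equation}\label{eq:notK}
\bt\in\CL^{\ge1},\ B\subseteq A,\ \theta_\bt(B)\in\eta\quad\Longrightarrow\quad B\in\eta\text{ and $\bt$ is a power of }\af.
\end{equation}
\end{dfn}

\subsection{Real rank zero and almost commuting matrices}

A $C^*$-algebra has \emph{real rank zero} if the invertible self-adjoint elements are dense in the self-adjoint part of its unitization \cite{BP}. It then has the \emph{ideal property}: every closed ideal is generated by projections. The ideal property passes to ideals and quotients.

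Lin's theorem \cite{Lin} (see also \cite{FR}) states that, for every $\ep>0$, there is $\delta>0$ such that any two self-adjoint matrices of norm at most one whose commutator has norm less than $\delta$ are within $\ep$ of two commuting self-adjoint matrices. The number $\delta$ does not depend on the size of the matrices. We use the following known consequence; compare \cite{Has}.

\begin{lem}\label{lem:Lin}
For every $\ep>0$ there is $\delta>0$ with the following property. If $b$ and $f\ge0$ are self-adjoint contractions in a finite-dimensional $C^*$-algebra and $\|[b,f]\|<\delta$, then the algebra contains a projection $p$ with
\[
\chi_{[2/3,1]}(f)\le p\le\chi_{[1/3,1]}(f)\quad\text{and}\quad\|[b,p]\|\le\ep .
\]
\end{lem}

\begin{proof}
Otherwise, for some $\ep$ there are counterexamples $b_n,f_n$ with $\|[b_n,f_n]\|\to0$. By Lin's theorem in each matrix block, there are commuting self-adjoint elements $b_n',f_n'$ with $\|b_n-b_n'\|\to0$ and $\|f_n-f_n'\|\to0$. Put
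\[
p_n'=\chi_{[1/2,\infty)}(f_n'),\quad e_n^+=\chi_{[2/3,1]}(f_n),\quad e_n^-=\chi_{[0,1/3)}(f_n),
\]
and $e_n^0=1-e_n^+-e_n^-$. Let $g$ be a continuous function equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[2/3,\infty)$. Then $(1-p_n')g(f_n')=0$ and $g(f_n)e_n^+=e_n^+$, so $\|(1-p_n')e_n^+\|\to0$. In the same way, $\|p_n'e_n^-\|\to0$. Hence $c_n=e_n^++e_n^0p_n'e_n^0$ satisfies $\|c_n-p_n'\|\to0$. The projections $p_n=\chi_{[1/2,\infty)}(c_n)$ lie between $e_n^+$ and $e_n^++e_n^0$, and $\|p_n-p_n'\|\to0$. Since $p_n'$ commutes with $b_n'$, we get $\|[b_n,p_n]\|\to0$, a contradiction.
\end{proof}

\section{Orbits with non-trivial isotropy}\label{sec:cycles}

In Sections \ref{sec:cycles}--\ref{sec:rr0}, $\Phi$ is an amenable semi-saturated partial action of $\F$ on $X$. For a point $x$ with $\Stab(x)\ne\{1\}$, we let $\cyc(x)$ be the set of points of $[x]$ that are fixed by some cyclically reduced word $t\ne1$. We call it the \emph{cycle} of the orbit.

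\begin{lem}\label{lem:cycle}
Suppose that $\Stab(x)\neq\{1\}$.
\begin{enumerate}
\item[(i)] If $y\in[x]$ is fixed by a cyclically reduced word $t\ne1$, then
\[
\cyc(x)=\{y\cdot u:u\text{ is a prefix of }t\}.
\]
\item[(ii)] Each $s\ne1$ fixes only finitely many points of $[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\Stab(y)$ is cyclic, all its non-trivial elements have the same axis in the Cayley tree. This axis consists of the vertices $t^iu$, where $i\in\Z$ and $u$ is a prefix of $t$. For $g\ne1$, the word $v^{-1}gv$ is cyclically reduced exactly when $v$ lies on the axis of $g$. Since $\Stab(y\cdot v)=v^{-1}\Stab(y)v$, the point $y\cdot v$ lies in $\cyc(x)$ exactly when $v$ has the form $t^iu$. In that case $y\cdot v=y\cdot u$.

(ii) Write $s=vtv^{-1}$ in reduced form, with $t$ cyclically reduced. If $z\in[x]$ is fixed by $s$, then $z\cdot v$ is defined and is fixed by $t$. So $z\cdot v$ lies in $\cyc(x)$, which is finite by (i).
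\end{proof}

\begin{prop}\label{prop:obstruction}
The partial action $\Phi$ fails to be residually topologically free if and only if some point with non-trivial isotropy is isolated in its orbit. In that case, a quotient of $\CA$ has a corner isomorphic to $C(\T)$, and $\CA$ does not have the ideal property.
\end{prop}

\begin{proof}
Suppose that $t\ne1$ fixes a non-empty relatively open subset $V$ of a closed invariant set, and let $x\in V$. By Lemma \ref{lem:cycle}(ii), $V\cap[x]$ is finite, so $x$ is isolated in $[x]$.

Conversely, let $x$ be isolated in $[x]$, with $\Stab(x)\ne\{1\}$. Then $x$ is isolated in $Z=\overline{[x]}$, so $\Phi$ is not residually topologically free. The corner of the quotient $C_0(Z)\rtimes\F$ by the projection $1_{\{x\}}$ is $C^*(\Stab(x))\cong C(\T)$. Hence this quotient has an ideal Morita equivalent to $C_0(0,1)$, and such an ideal contains no non-zero projection.
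\end{proof}

Fix a compact piece $H$ with unit space $Y$. For $M\ge1$, put
\[
Q_M:=\{x\in Y:x\cdot t=x\text{ for some cyclically reduced }t\in T_x\text{ with }1\le|t|\le M\}.
\]

\begin{lem}\label{lem:Q}
The set $Q_M$ is closed and is a union of cycles. For every clopen set $V\subseteq Y$, the set $\{x\in Q_M:\cyc(x)\subseteq V\}$ is clopen in $Q_M$.
\end{lem}

\begin{proof}
The set $Q_M$ is a finite union of closed sets $Q^t=\{x:t\in T_x,\ x\cdot t=x\}$. If $x\in Q^t$ and $t=uv$ in reduced form, then $x\cdot u\in Q^{vu}$. So $Q_M$ is a union of cycles by Lemma \ref{lem:cycle}(i). By the same lemma, the condition $\cyc(x)\subseteq V$ defines a clopen subset of each $Q^t$. Hence both the given set and its complement in $Q_M$ are closed.
\end{proof}

\section{Decomposing a compact piece}\label{sec:decomposition}

We keep the compact piece $H$ with unit space $Y$. For $Z\subseteq Y$, $x\in Y$ and $k\ge0$, put
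\[
Z^x:=\{t\in T_x:x\cdot t\in Z\},\qquad N_k(Z):=\{y\cdot t:y\in Z,\ t\in T_y,\ |t|\le k\}.
\]
Then $N_k(Z)^x$ is the $k$-neighborhood of $Z^x$ in $T_x$. The set $N_k(Z)$ is closed, or clopen, whenever $Z$ is. A \emph{$k$-chain} is a finite sequence of vertices in which consecutive terms are at distance at most $k$. We let $\diam_k(Z)$ be the supremum of the diameters of the $k$-chains in $Z^x$, over all $x\in Y$.

\subsection{Chains in trees}

\begin{lem}\label{lem:chains}
Let $k\ge1$ and let $Z,Z'\subseteq Y$ be clopen.
\begin{enumerate}
\item[(i)] If $\diam_k(Z)<\infty$, then $Z$ is the union of two clopen sets $Z_0,Z_1$ with $\diam_k(Z_i)\le4k$.
\item[(ii)] If $\diam_k(Z)\le D$ and $\diam_{D+2k}(Z')\le D'$, then
\[
\diam_k(Z\cup Z')\le D'+2D+2k.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $x\in Z$, let $\Gamma_x$ be the set of vertices joined to $1$ by a $k$-chain in $Z^x$. It is finite and depends locally constantly on $x$, and $\Gamma_{x\cdot t}=t^{-1}\Gamma_x$ for $t\in\Gamma_x$. Fix a left-invariant total order on $\F$ and put $o_x=\min\Gamma_x$. Then $|o_{x\cdot t}|$ is the distance from $t$ to $o_x$. Define
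\[
Z_i=\{x\in Z:\lfloor|o_x|/k\rfloor\equiv i \bmod 2\}.
\]
Consider a $k$-chain in $Z_i^x$. After a translation we may assume that it starts at $1$, so that it lies in $\Gamma_x$. Along the chain, the distance to $o_x$ stays in a single interval $[jk,(j+1)k)$. If $j=0$, its diameter is less than $2k$. If $j\ge1$, the geodesics from $o_x$ to two consecutive terms agree for at least $(j-1)k$ steps. So the geodesics from $o_x$ to all the terms pass through one vertex at distance $(j-1)k$ from $o_x$, and every term is within $2k$ of that vertex.

(ii) In a $k$-chain in $(Z\cup Z')^x$, the terms lying in $(Z')^x$ form a $(D+2k)$-chain. If there are no such terms, the diameter is at most $D$. Otherwise every term is within $D+k$ of one of them.
\end{proof}

\subsection{A partial orientation}

Fix $M\ge1$, and choose $x\mapsto m_x$ as in Definition \ref{dfn:amenable} with $\ep=1/15$. For $t\in\F$ and a letter $a$, let $B(t,a)$ be the half-tree containing $ta$ that is obtained by deleting the edge $\{t,ta\}$. Put
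\[
C:=\{x\in Y:m_x(B(1,a))\le3/5\text{ for every letter }a\in T_x\}.
\]
This set is clopen. For $x\notin C$, there is a unique letter $a(x)\in T_x$ with $m_x(B(1,a(x)))>3/5$. We obtain a continuous map
\[
\rho:Y\setminus C\to Y,\qquad\rho(x)=x\cdot a(x).
\]
When $\rho^j(x)$ is defined, put $\gm_j(x)=a(x)a(\rho x)\cdots a(\rho^{j-1}x)$, so that $\rho^j(x)=x\cdot\gm_j(x)$. For $t\in T_x$ with $|t|\le M$, the choice of $m$ gives
\begin{align}
m_x\big(B(t,a(x\cdot t))\big)&>1/2&&\text{if }x\cdot t\notin C,\label{eq:heavy}\\
m_x\big(B(t,a)\big)&<2/3&&\text{if }x\cdot t\in C\text{ and }ta\in T_x.\label{eq:light}
\end{align}
By \eqref{eq:heavy}, we never have $a(\rho x)=a(x)^{-1}$. So the words $\gm_j(x)$ are reduced.

\begin{lem}\label{lem:orientation}
Let $x\in Y$.
\begin{enumerate}
\item[(i)] The set $\{t\in C^x:|t|\le M\}$ lies on a geodesic.
\item[(ii)] Let $t\in T_x$ with $|t|\le R\le M$, and suppose that $\rho^R$ is defined at $x$ and at $x\cdot t$. Then $\gm_i(x)=t\gm_{i'}(x\cdot t)$ for some $0\le i,i'\le R$.
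\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise, three vertices of this set lie in three different half-trees $B(v,a)$ at some vertex $v$. One of these half-trees has $m_x$-measure at most $1/3$. Let $t$ be the chosen vertex in it. The half-tree at $t$ that contains $v$ then has measure at least $2/3$, contrary to \eqref{eq:light}.

(ii) The geodesics $(\gm_j(x))_{j\le R}$ and $(t\gm_j(x\cdot t))_{j\le R}$ start at the two ends of the segment from $1$ to $t$. Suppose that they do not meet. Since $R\ge|t|$, both leave the segment, and they do so at different vertices. They then enter two disjoint half-trees, each of $m_x$-measure greater than $1/2$ by \eqref{eq:heavy}. This is impossible.
\end{proof}

\subsection{Covers away from the short periodic orbits}

\begin{lem}\label{lem:cover}
Let $R\ge1$, $\ell=2R$ and $M=10R$. Let $W\subseteq Y$ be a clopen set containing every $x$ such that $x\cdot t=x$ for some $t\in T_x$ with $1\le|t|\le M$. Then $Y\setminus N_\ell(W)$ is covered by eleven clopen sets $Z$ with $\diam_R(Z)<\infty$.
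\end{lem}

\begin{proof}
By compactness, there is a clopen partition $Y\setminus W=V_1\sqcup\cdots\sqcup V_n$ such that
\begin{equation}\label{eq:sep}
x\in V_i,\quad t\in T_x,\quad1\le|t|\le M\quad\Longrightarrow\quad x\cdot t\notin V_i .
\end{equation}
Let $C$ and $\rho$ be as above. We cover $N_\ell(C\setminus W)$ by nine sets and $Y':=Y\setminus N_\ell(C\cup W)$ by two sets.

For the first cover, put $J_0=\emptyset$ and $J_i=J_{i-1}\cup\big((V_i\cap C)\setminus N_\ell(J_{i-1})\big)$, and let $J=J_n$. Then $J\subseteq C$ is clopen and $C\setminus W\subseteq N_\ell(J)$. By \eqref{eq:sep}, distinct vertices of $J^x$ are more than $\ell$ apart. Since $M=5\ell$, Lemma \ref{lem:orientation}(i) shows that each vertex of $J^x$ has at most eight other vertices of $J^x$ within distance $5\ell$. For $i=1,\dots,n$ in turn, give each $x\in J\cap V_i$ the least color in $\{1,\dots,9\}$ that has not already been given to a point of $N_{5\ell}(\{x\})$. This yields a clopen partition $J=K_1\sqcup\cdots\sqcup K_9$, and by \eqref{eq:sep} distinct vertices of $K_j^x$ are more than $5\ell$ apart. The nine sets $N_{2\ell}(K_j)$ cover $N_\ell(C\setminus W)$, and $\diam_R(N_{2\ell}(K_j))\le4\ell$.

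For the second cover, restrict the domain of $\rho$ to $Y\setminus(C\cup W)$. Write $x\rightsquigarrow y$ if $y=\rho^j(x)$ for some $1\le j\le\ell$. By \eqref{eq:sep}, this never happens for two points of the same $V_i$. Put $S_0=\emptyset$ and define clopen sets
\begin{align*}
V_i'&=\{x\in V_i\setminus C:\text{there is no }y\in S_{i-1}\text{ with }x\rightsquigarrow y\},\\
S_i&=V_i'\cup\{x\in S_{i-1}:\text{there is no }y\in V_i'\text{ with }x\rightsquigarrow y\}.
\end{align*}
By induction, no $x,y\in S_i$ satisfy $x\rightsquigarrow y$. Each point of $S_{i-1}$ reaches $S_i$ in at most $\ell$ steps of $\rho$. Each point of $V_i\setminus C$ lies in $S_i$ or reaches $S_{i-1}$ in at most $\ell$ steps. So every point of $Y\setminus(C\cup W)$ reaches $S:=S_n$ in at most $n\ell$ steps.

For $x\in Y'$, the points $\rho^j(x)$ with $j\le\ell$ lie outside $C\cup W$. Hence there is a least $\tau(x)>R$ with $\rho^{\tau(x)}(x)\in S$, and $\tau(x)\le R+1+n\ell$. Put
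\[
Y'_1=\{x\in Y':\rho^j(x)\notin S\text{ for }0\le j\le R\},\qquad Y'_2=Y'\setminus Y'_1 .
\]
These sets are clopen. If $x\in Y'_2$, then $\tau(x)>\ell=2R$, because a visit to $S$ is followed by $\ell$ steps without one.

Let $x$ and $x'=x\cdot t$, with $t\in T_x$ and $|t|\le R$, lie both in $Y_1'$ or both in $Y_2'$. We claim that
\begin{equation}\label{eq:anchor}
\gm_{\tau(x)}(x)=t\,\gm_{\tau(x')}(x').
\end{equation}
By Lemma \ref{lem:orientation}(ii), the two paths meet at times $i,i'\le R$, and they coincide from then on. For $Y_1'$, both sides of \eqref{eq:anchor} are the first vertex of $S^x$ on the common part. For $Y_2'$, the second path visits the vertex $\gm_{\tau(x)}(x)$ at time $\tau(x)-i+i'>R$. So $\tau(x')\le\tau(x)-i+i'$, and by symmetry equality holds. This proves \eqref{eq:anchor}. It follows that all terms of an $R$-chain in $(Y_j')^x$ are within $R+1+n\ell$ of a single vertex. Thus $\diam_R(Y_j')<\infty$ for $j=1,2$.
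\end{proof}

The bounds in Lemma \ref{lem:cover} depend on $W$. It is essential below that the number $D$ in the next result does not.

\begin{prop}\label{prop:decomposition}
For every $k\ge1$ there are $M,D\ge1$ with the following property. For every clopen set $W$ with $Q_M\subseteq W\subseteq Y$, there is a clopen partition $Y=Y_0\sqcup Y_1\sqcup Y_2$ such that
\[
\diam_k(Y_0)<\infty,\quad\diam_k(Y_1)<\infty,\quad N_k(Y_1)\cap Y_2=\emptyset,\quad Y_2\subseteq N_D(W).
\]
\end{prop}

\begin{proof}
Put $D_0=0$ and, for $1\le j\le11$,
\[
R_j=D_{j-1}+2k,\qquad D_j=4R_j+2D_{j-1}+2k .
\]
Let $R=R_{11}$, $M=10R$ and $D=M+2R+D_{11}+k$.

Let $W\supseteq Q_M$ be clopen. If $x$ is fixed by a reduced word $vtv^{-1}\in T_x$ of length at most $M$, with $t\ne1$ cyclically reduced, then $x\cdot v\in Q_M$. So Lemma \ref{lem:cover} applies to $N_M(W)$, and it gives eleven sets that cover the complement of $W':=N_{M+2R}(W)$. Split the $j$-th set in two by Lemma \ref{lem:chains}(i) at the scale $R_j\le R$. Then join the halves, one index $j$ at a time, by Lemma \ref{lem:chains}(ii). We obtain clopen sets $Z_0,Z_1$ that cover $Y\setminus W'$ and satisfy $\diam_k(Z_i)\le D_{11}$.

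Put $Y_0=Z_0\setminus W'$ and $Z=Y\setminus Y_0$, so that $W'\subseteq Z\subseteq Z_1\cup W'$. Let $Y_2$ be the set of those $x\in Z$ for which a $k$-chain in $Z^x$ joins $1$ to a vertex of $(W')^x$. If we stop such a chain at its first term in $(W')^x$, the earlier terms lie in $Z_1^x$, so its diameter is at most $D_{11}+k$. Hence $Y_2$ is clopen and is contained in $N_D(W)$. Finally, $Y_1:=Z\setminus Y_2$ is contained in $Z_1$, and $N_k(Y_1)\cap Y_2=\emptyset$ by the definition of $Y_2$.
\end{proof}

\section{Partial crossed products of real rank zero}\label{sec:rr0}

We keep the compact piece $H$ with unit space $Y$, and we work in the corner $1_Y\CA1_Y$, whose unit we denote by $1$. We fix a self-adjoint element $h\in\Lc(H)$ with $\|h\|\le1$, and an integer $r\ge1$ such that $h$ is supported on arrows of length at most $r$. For a clopen set $Z\subseteq Y$, let $H(Z)$ be the open subgroupoid generated by the arrows of $H$ that have length at most $r$ and have range and source in $Z$. Note that $1_Zh1_Z\in\Lc(H(Z))$.

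\subsection{Cutting a self-adjoint element}

\begin{lem}\label{lem:finite}
If $\diam_r(Z)<\infty$, then every finite subset of $\Lc(H(Z))$ generates a finite-dimensional $*$-algebra.
\end{lem}

\begin{proof}
For $x\in Z$, the finite set $\Gamma_x=\{t:(x,t)\in H(Z)\}$ depends locally constantly on $x$. The space $\ell^2(\Gamma_x)$ is invariant under $\pi_x(\Lc(H(Z)))$, and the resulting representations separate the elements of $\Lc(H(Z))$. The matrices of finitely many given elements also depend locally constantly on $x$. As $Z$ is compact, only finitely many of these representations are distinct on the $*$-algebra that the elements generate.
\end{proof}

\begin{lem}\label{lem:cut}
For every $\ep>0$ there is $w\ge1$ with the following property. If $Z\subseteq Y$ is clopen and $\diam_r(Y\setminus Z)<\infty$, then there is a projection $p\ge1_Z$ such that
\[
p-1_Z\in\Lc\big(H(N_w(Z)\setminus Z)\big)\quad\text{and}\quad\|(1-p)hp\|\le\ep .
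\]
\end{lem}

\begin{proof}
Let $\delta$ be given by Lemma \ref{lem:Lin}. Choose an integer $w\ge3r$ with
\[
\frac rw\sum_{t}\sup_x|h(x,t)|<\delta.
\]
Define $f:Y\to[0,1]$ by $f(x)=1-j/w$ if $j\le w$ is the least integer with $x\in N_j(Z)$, and by $f(x)=0$ if $x\notin N_w(Z)$. Then $f$ is locally constant and $|f(x)-f(x\cdot t)|\le|t|/w$ for $(x,t)\in H$. Hence $\|[h,f]\|<\delta$.

Put $Z'=N_w(Z)\setminus Z$ and $b=1_{Z'}h1_{Z'}$. By Lemma \ref{lem:finite}, the elements $b$, $f1_{Z'}$ and $1_{Z'}$ generate a finite-dimensional subalgebra of $\Lc(H(Z'))$. Lemma \ref{lem:Lin} gives a projection $p'$ in this subalgebra with $\|[b,p']\|\le\ep$ and
\[
1_{Z'\cap\{f\ge2/3\}}\le p'\le1_{Z'\cap\{f\ge1/3\}} .
\]
Put $p=1_Z+p'$. Since $f\ge2/3$ on $N_r(Z)$, we have $(1-p)h1_Z=0$. Since $N_r(\{f\ge1/3\})\subseteq N_w(Z)$, we have $(1-p)hp'=(1_{Z'}-p')bp'$. The estimate follows.
\end{proof}

\subsection{A dichotomy at a periodic orbit}

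\begin{lem}\label{lem:dichotomy}
Let $x\in Y$ have non-trivial isotropy, and suppose that $x$ is not isolated in $[x]$. Let $P\subseteq[x]\cap Y$ be finite and let $\ep>0$. Then there is a clopen set $V$, with $P\subseteq V\subseteq Y$, for which one of the following holds.
\begin{enumerate}
\item[(A)] $1_Vh^21_V\ge4\ep^21_V$.
\item[(B)] There is $v\in1_Y\Lc(G)1_Y$ with $v^*v=1_V$, $\|hv\|\le3\ep$ and $1_Vv=1_Vhv=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\|\pi_x(h)\xi\|\ge3\ep\|\xi\|$ for all $\xi$ in the range of $\pi_x(1_Y)$. Then $b=(9\ep^2-h^2)_+$ lies in $\ker\pi_x$. By Lemma \ref{lem:amenable}(iii), $b$ is within $5\ep^2$ of a function supported on a compact set of arrows whose ranges avoid $\overline{[x]}$. Choose a clopen set $V\supseteq P$ in $Y$ that avoids these ranges. Then $\|1_Vb\|\le5\ep^2$, and (A) follows from $h^2\ge9\ep^2-b$.

Otherwise, the range of $\pi_x(1_Y)$ contains a finitely supported unit vector $\xi$ such that $\zeta:=\pi_x(h)\xi$ has norm less than $3\ep$. Let $\Sigma\subseteq\F$ be the union of the supports of $\xi$ and $\zeta$, which is finite. As $h$ is locally constant, $x$ has an open neighborhood $V_0\subseteq Y$ such that, for $y\in V_0$, the points $y\cdot t$ with $t\in\Sigma$ are defined and lie in $Y$, and $\pi_y(h)\xi=\zeta$.

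The set $V_0\cap[x]$ is infinite. By Lemma \ref{lem:cycle}(ii), the map $t\mapsto y\cdot t$ is injective on $\Sigma$ for all but finitely many $y$ in this set. Moreover, its image meets a given finite set for only finitely many $y$. We can therefore choose, one at a time, points $y_z\in V_0\cap[x]$ for $z\in P$ such that the points $y_z\cdot t$, with $z\in P$ and $t\in\Sigma$, are pairwise distinct and lie outside $P$.

Write $y_z=z\cdot s_z$. Choose pairwise disjoint compact open neighborhoods $V_z\subseteq Y\cap U_{s_z}$ of the points $z\in P$ such that $V_z\cdot s_z\subseteq V_0$, and such that the sets $V_z\cdot s_zt$ are pairwise disjoint and disjoint from $V:=\bigcup_zV_z$. Let $v_{z,t}$ be the characteristic function of the bisection
\[
\{(y\cdot s_zt,(s_zt)^{-1}):y\in V_z\},
\]
which has source $V_z$ and range $V_z\cdot s_zt$. Put $v=\sum_{z,t}\xi(t)v_{z,t}$. The choice of $V_0$ gives $hv=\sum_{z,t}\zeta(t)v_{z,t}$. The partial isometries $v_{z,t}$ have pairwise orthogonal ranges, all orthogonal to $1_V$. Hence $v^*v=1_V$, $(hv)^*(hv)=\|\zeta\|^21_V$ and $1_Vv=1_Vhv=0$.
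\end{proof}

\subsection{The main theorem}

\begin{prop}\label{prop:invertible}
Suppose that no point with non-trivial isotropy is isolated in its orbit. Then, for every $\ep>0$, there is an invertible self-adjoint element $h''\in1_Y\CA1_Y$ with $\|h-h''\|\le7\ep$.
\end{prop}

\begin{proof}
Let $w$ be given by Lemma \ref{lem:cut}, and put $k=2w+r$. Let $M$ and $D$ be given by Proposition \ref{prop:decomposition}, and put $D'=D+w+r$.

\emph{Step 1: neighborhoods of the short cycles.}
For $x\in Q_M$, apply Lemma \ref{lem:dichotomy} to the finite set $P=N_{D'}(\cyc(x))$, and let $V$ be the resulting clopen set. By Lemma \ref{lem:Q}, applied to $Y\setminus N_{D'}(Y\setminus V)$, the set
\[
\{y\in Q_M:N_{D'}(\cyc(y))\subseteq V\}
\]
is clopen in $Q_M$. It contains $x$ and is a union of cycles. Passing to a finite subcover and taking differences, we obtain a partition of $Q_M$ into closed sets $F_1,\dots,F_n$ that are unions of cycles. For each $i$ we have a clopen set $V_i\supseteq N_{D'}(F_i)$ that satisfies (A), or that satisfies (B) with an element $v_i$. We say accordingly that $i$ has type A or type B. (If $Q_M$ is empty, then $n=0$.)

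For a compact set $Z\subseteq V_i$, put $Z^{(i)}=Z$ if $i$ has type A. If $i$ has type B, let $Z^{(i)}$ be the union of $Z$ with the ranges of those arrows in the supports of $v_i$ and $hv_i$ whose source lies in $Z$. In both cases $Z^{(i)}$ is compact and lies in the union of the orbits that meet $Z$. An orbit contains only one cycle, so the sets $N_{D'}(F_i)^{(i)}$ are pairwise disjoint. The operation $Z\mapsto N_{D'}(Z)^{(i)}$ commutes with decreasing intersections of compact sets. Hence there are clopen sets $W_i\supseteq F_i$ such that
\begin{equation}\label{eq:disjoint}
N_{D'}(W_i)\subseteq V_i\quad\text{and the sets }N_{D'}(W_i)^{(i)}\text{ are pairwise disjoint.}
\end{equation}

\emph{Step 2: the cut.}
Let $Y=Y_0\sqcup Y_1\sqcup Y_2$ be given by Proposition \ref{prop:decomposition} for $W=\bigcup_iW_i$. Let $p$ be given by Lemma \ref{lem:cut} for $Z=Y_1\cup Y_2$, and put
\[
h'=php+(1-p)h(1-p).
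\]
Then $\|h-h'\|\le\ep$. The set $N_w(Z)$ is the union of the clopen sets
\[
Z_0=N_w(Y_1)\quad\text{and}\quad Z_i=N_w(Y_2)\cap N_{D+w}(W_i),\quad1\le i\le n .
\]
By the choice of $k$ and by \eqref{eq:disjoint}, these sets are pairwise disjoint, and no arrow of $H$ of length at most $r$ joins two of them. So the projections $1_{Z_i}$ are central in $\Lc(H(N_w(Z)))$, an algebra that contains $p$ and $php$. It follows that $p_i:=p1_{Z_i}$, for $0\le i\le n$, are orthogonal projections that commute with $h'$ and have sum $p$.

Put $q=(1-p)+p_0$. We have $(1-p)h(1-p)\in\Lc(H(Y_0))$ and $p_0hp_0\in\Lc(H(Z_0))$. Also,
\[
\diam_r(Y_0)<\infty\quad\text{and}\quad\diam_r(Z_0)\le\diam_k(Y_1)+2w<\infty.
\]
By Lemma \ref{lem:finite}, the element $h'q=(1-p)h(1-p)+p_0hp_0$ has finite spectrum. Let $e\in q\CA q$ be its spectral projection, taken in $q\CA q$, for the interval $[-5\ep,5\ep]$.

If $i$ has type A, then $p_i\le1_{V_i}$, and so
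\begin{equation}\label{eq:typeA}
(h'p_i)^2=p_ih^2p_i-p_ih(1-p)hp_i\ge3\ep^2p_i .
\end{equation}

\emph{Step 3: absorption.}
Put $p_B=\sum_ip_i$ and $v=\sum_iv_ip_i$, where both sums run over the indices of type B. For such an index, the ranges of the arrows in the supports of $v_ip_i$ and $hv_ip_i$ lie in $Z_i^{(i)}\setminus V_i$. By \eqref{eq:disjoint}, these sets are pairwise disjoint and are disjoint from $Z_1,\dots,Z_n$. Therefore
\[
v^*v=p_B,\qquad\|hv\|\le3\ep,\qquad qv=v .
\]
In particular $\|h'v\|\le4\ep$, and hence
\[
5\ep\,\|(q-e)v\|\le\|h'(q-e)v\|=\|(q-e)h'v\|\le4\ep .
\]
This gives $v^*ev\ge\frac9{25}p_B$. Taking the inverse in $p_B\CA p_B$, we see that $u=ev(v^*ev)^{-1/2}$ is a partial isometry with $u^*u=p_B$ and $uu^*\le e$. Define
\[
h''=h'(1-e)+\ep\,(u+u^*+e-uu^*).
\]
This element is self-adjoint, and $\|h''-h'\|\le5\ep+\ep$. It commutes with the orthogonal projections
\[
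p_i\ \ (i\text{ of type A}),\qquad q-e,\qquad e-uu^*,\qquad p_B+uu^*,
\]
whose sum is $1$. It is invertible under each $p_i$ of type A by \eqref{eq:typeA}, and under $q-e$ by the definition of $e$. Under $e-uu^*$ it is the scalar $\ep$. Under $p_B+uu^*$ it equals $h'p_B+\ep(u+u^*)$, which has inverse $\ep^{-1}(u+u^*)-\ep^{-2}uh'u^*$. Thus $h''$ is invertible.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Phi$ be a semi-saturated partial action of a free group $\F$ on a totally disconnected locally compact Hausdorff space $X$, and suppose that $C_0(X)\rtimes\F$ is nuclear. The following are equivalent.
\begin{enumerate}
\item $C_0(X)\rtimes\F$ has real rank zero.
\item $C_0(X)\rtimes\F$ has the ideal property.
\item No quotient of $C_0(X)\rtimes\F$ has a corner isomorphic to $C(\T)$.
\item $\Phi$ is residually topologically free.
\item No point with non-trivial isotropy is isolated in its orbit.
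\end{enumerate}
\end{thm}

\begin{proof}
Real rank zero passes to quotients and corners \cite{BP}, and $C(\T)$ does not have it. So (1) implies (2) and (3). By Proposition \ref{prop:obstruction}, each of (2) and (3) implies (5), and (4) is equivalent to (5).

Assume (5). The elements $\lambda+b$, with $\lambda\in\mathbb{R}\setminus\{0\}$ and $b=b^*\in\Lc(G)$, are dense in the self-adjoint part of the unitization. Given such an element, choose a compact piece $H$ that contains the support of $b$, and let $Y$ be its unit space. By Proposition \ref{prop:invertible} and a rescaling, $\lambda1_Y+b$ is a limit of invertible self-adjoint elements of $1_Y\CA1_Y$. Adding $\lambda(1-1_Y)$ to them, where $1$ is now the unit of the unitization, we obtain invertible self-adjoint elements that converge to $\lambda+b$.
\end{proof}

\begin{cor}\label{cor:actions}
Let a free group $\F$ act amenably on a totally disconnected compact Hausdorff space $X$. Then $C(X)\rtimes\F$ has real rank zero if and only if the action is topologically free on every closed invariant subset.
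\end{cor}

\begin{proof}
A global action is semi-saturated, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:simple}
Under the hypotheses of Theorem \ref{thm:main}, if $C_0(X)\rtimes\F$ is simple or purely infinite, then it has real rank zero.
\end{cor}

\begin{proof}
Both properties pass to non-zero quotients and corners (see \cite{KR} for pure infiniteness), and $C(\T)$ has neither.
\end{proof}

\begin{remark}
The free group cannot be replaced by $\Z^2$. The action of $\Z^2$ on its Stone--\v{C}ech compactification is free and amenable, but its crossed product does not have real rank zero \cite{LW}. Our proof uses amenability in an essential way, and it gives no information on non-nuclear crossed products. For some simple non-nuclear ones, real rank zero has been derived from strict comparison \cite{Bell}.
\end{remark}

\section{Condition (K) and real rank zero}\label{sec:K}

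We return to a generalized Boolean dynamical system $(\CB,\CL,\theta,\CI_\af)$ and to the partial action on $\partial E$ from Theorem \ref{thm:model}.

\begin{lem}\label{lem:K}
The system satisfies Condition (K) if and only if no point of $\partial E$ with non-trivial isotropy is isolated in its orbit.
\end{lem}

\begin{proof}
We begin with an observation. Let $\nu\in\partial E$ and $\af\in\CL^{\ge1}$ satisfy $\varphi_\af(\nu)=\nu$, and put $\eta=r(\nu)$. By (P2), $(\af,\eta)$ is an ultrafilter cycle. Every shift of $\nu$ has the form $\varphi_\bt(\nu)$ with $\bt\in\CL^{\ge1}$, so $[\nu]$ consists of those paths $\varphi_\bt(\nu)$, $\bt\in\CL^{\ge1}$, that are defined. Since $\theta_\bt(\CB)\subseteq\CI_\bt$, we have, for $B\in\CB$,
\begin{equation}\label{eq:return}
\theta_\bt(B)\in\eta\iff\varphi_\bt(\nu)\text{ is defined and lies in }\CN(\emptyset,B).
\end{equation}

Suppose that Condition (K) fails, and let $(\af,\eta)$ and $A$ satisfy \eqref{eq:notK}. The set $\{B:\theta_\af(B)\in\eta\}$ is a filter containing $\eta$, so it equals $\eta$. By (P1), there is a path $\nu$ with word $\af\af\cdots$ and with $\eta_{j|\af|}=\eta$ for all $j\ge0$, and it satisfies $\varphi_\af(\nu)=\nu$. By \eqref{eq:notK} and \eqref{eq:return}, the only point of $[\nu]$ in $\CN(\emptyset,A)$ is $\nu$. So $\nu$ has non-trivial isotropy and is isolated in its orbit.

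Conversely, let $\mu$ have non-trivial isotropy and be isolated in $[\mu]$. Then every point of $[\mu]$ is isolated in $[\mu]$. By (P2), we have $\sigma_E^i(\mu)=\sigma_E^j(\mu)$ for some $i\neq j$. So $[\mu]$ contains a path $\nu$ with $\varphi_\af(\nu)=\nu$ for some $\af\in\CL^{\ge1}$. Take $\af$ as short as possible, and put $\eta=r(\nu)$. By (P1) and (P3), the compact open sets $\CN(\af^j,A)$, with $j\ge1$ and $A\in\eta\cap\CI_{\af^j}$, form a downward directed family with intersection $\{\nu\}$. Hence one of them meets $[\nu]$ only in $\nu$. Applying $\varphi_{\af^j}^{-1}$, we obtain $A\in\eta$ with
\[
\CN(\emptyset,A)\cap[\nu]=\{\nu\}.
\]
Now let $B\subseteq A$ and $\theta_\bt(B)\in\eta$. By \eqref{eq:return}, $\varphi_\bt(\nu)=\nu$ and $B\in\eta$. The least period of $\nu$ under $\sigma_E$ is $|\af|$, so $|\af|$ divides $|\bt|$, and $\bt$ is a power of $\af$. Thus \eqref{eq:notK} holds and Condition (K) fails.
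\end{proof}

\begin{thm}\label{thm:K}
For a generalized Boolean dynamical system $(\CB,\CL,\theta,\CI_\af)$, the following are equivalent.
\begin{enumerate}
\item The system satisfies Condition (K).
\item $C^*(\CB,\CL,\theta,\CI_\af)$ has real rank zero.
\item $C^*(\CB,\CL,\theta,\CI_\af)$ has the ideal property.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:model}, the algebra is the crossed product by a semi-saturated orthogonal partial action on $\partial E$. This partial action is amenable by Lemma \ref{lem:amenable}(i). The result now follows from Theorem \ref{thm:main} and Lemma \ref{lem:K}.
\end{proof}

For countable locally finite Boolean dynamical systems, the equivalence of (1) and (3), and hence the implication from (2) to (1), is due to Carlsen and Kang \cite{CaK1}. The new implication is the one from (1) to (2). It applies in particular to the $C^*$-algebras of labeled spaces, which are realized by generalized Boolean dynamical systems in \cite{CaK2}. We end with its form for local homeomorphisms.

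\begin{cor}\label{cor:DR}
Let $X$ be a second countable, totally disconnected, locally compact Hausdorff space, and let $\sigma$ be a local homeomorphism from an open subset of $X$ into $X$. The $C^*$-algebra of the Renault--Deaconu groupoid of $\sigma$ has real rank zero if and only if every periodic point $x$ is an accumulation point of $\bigcup_{n\ge0}\sigma^{-n}(x)$.
\end{cor}

\begin{proof}
Partition the domain of $\sigma$ into compact open sets $U_a$, $a\in\CL$, on each of which $\sigma$ is injective. The maps $\varphi_a=(\sigma|_{U_a})^{-1}$ generate a semi-saturated orthogonal partial action of $\F$ on $X$. By \cite[Theorem 5.1]{CasK2}, it is conjugate to the partial action of a Boolean dynamical system, and the conjugacy carries $\sigma$ to $\sigma_E$. So its groupoid is the Renault--Deaconu groupoid of $\sigma$, by Theorem \ref{thm:model}. The orbits with non-trivial isotropy are the sets $\bigcup_{n\ge0}\sigma^{-n}(x)$ with $x$ periodic. It remains to apply Lemma \ref{lem:amenable}(i) and Theorem \ref{thm:main}.
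\end{proof}

\end{document}
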